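\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\wN}{\widetilde N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Strong coupling expansions and periods]
{Strong coupling expansions and periods of transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normal form of an integrable quantum spin chain around a
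classical limit converges, on the whole Hilbert space, in a disc which does
not depend on the length of the chain. The approximately conserved charge of
prethermalization theory is then exactly conserved and exponentially
quasi-local. For the Hubbard chain we obtain an exactly conserved dressed
number of doubly occupied sites at every nonzero coupling, and for the XYZ
chain an exactly conserved dressed number of domain walls throughout the
ordered phase. These charges are periods of the logarithmic derivative of
the transfer matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Strong coupling expansions are one of the basic tools of the theory of
correlated electrons and of quantum magnets. One starts from a classical
Hamiltonian and removes, order by order, the part of the perturbation which
does not commute with it. The best known instance is the $t/U$ expansion of
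the Hubbard model \cite{HL,MGY}. We begin by recalling the construction, in
the form given to it by Kato \cite[Ch.~II]{Kato}.

Consider a ring of $L\ge3$ sites, with Hilbert space $(\C^d)^{\otimes L}$,
and a Hamiltonian
\[
H(\eps)=\sum_{j\in\Z/L\Z}h_{j,j+1}(\eps),\qquad N:=H(0),\qquad n:=h(0),
\]
where the two-site operator $h(\eps)$ is analytic in $\eps$. We suppose that
$n$ is diagonalizable and that the $n_{j,j+1}$ commute with one another.
Each eigenvalue $E$ of $N$ splits into a band, whose spectral projection
$P_E(\eps)$ is analytic near $\eps=0$. With primes denoting derivatives in
$\eps$, put
\begin{equation}\label{kato}
\wN:=\sum_EE\,P_E,\qquad K:=\sum_EP_E'P_E,\qquad
W'=KW,\quad W(0)=1,\qquad Z:=W^{-1}HW.
\end{equation}
Differentiating $P_EP_F=\delta_{EF}P_E$ gives $P_E'=[K,P_E]$, so that
$P_E=WP_E(0)W^{-1}$. Hence
\begin{equation}\label{nf}
[Z,N]=0,\qquad \wN=WNW^{-1},\qquad [\wN,H]=0 .
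\end{equation}
If $H$ is Hermitian for real $\eps$, then $K$ is anti-Hermitian and $W$ is
unitary there. We call $Z$ the \emph{normal form} and $\wN$ the
\emph{dressed charge}.

The norm of the perturbation is of order $\eps L$. General theory therefore
controls the Taylor series of \eqref{kato} at best for $|\eps|\lesssim1/L$,
beyond which the bands may overlap. What is available uniformly in $L$ is an
optimal truncation. When $N$ has integer spectrum, Abanin, De Roeck, Ho and
Huveneers \cite{ADHH} obtain in this way a charge which is conserved up to a
time almost exponential in $1/\eps$; see \cite{Gal} for exponential times.
Else, Fendley, Kemp and Nayak \cite[Sec.~VIII]{EFKN}, in connection with the
exact edge mode of the XYZ chain \cite{Fen}, raised the possibility that for
integrable chains this protection lasts forever. The problem is thus to
decide whether integrability makes the expansion converge and the emergent
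symmetry exact.

\medskip

We answer this question affirmatively. Let us first describe the answer for
the two standard examples. The Hubbard chain, in its spin form, has two sets
of Pauli matrices $\sigma,\tau$ on each site, and
\begin{equation}\label{hub}
h=\zeta_1+\eps\,(t^\sigma+t^\tau),\qquad \zeta:=\sigma^z\tau^z,\qquad
t^\sigma:=\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+,
\end{equation}
with $t^\tau$ defined likewise. Here $\eps=4t/U$ in the usual notation, and
$N$ is four times the number of doubly occupied sites, up to a constant and
a multiple of the conserved particle number. The XYZ chain is given by
\begin{equation}\label{xyz}
h=\sigma^z_1\sigma^z_2+\eps\,(J_x\sigma^x_1\sigma^x_2+J_y\sigma^y_1\sigma^y_2),
\qquad J_x,J_y\in[-1,1].
\end{equation}
In this case $(L-N)/2$ is the number of domain walls.

Let $\Theta$ be the cyclic shift and $\|\cdot\|$ the operator norm. An
operator is \emph{quasi-local}, with constants $C,c>0$, if it is of the form
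$\sum_{j=1}^L\Theta^ja\,\Theta^{-j}$, where $\|a\|\le C$ and where, for each
$m$, $a$ is within $Ce^{-cm}$ of an operator supported at distance at most
$m$ from site $1$.

\begin{theorem}\label{main}
Let $H$ be the Hubbard chain \eqref{hub} or the XYZ chain \eqref{xyz}.
\begin{enumerate}
\item[(i)] There are $C,\rho>0$ such that, for all $L\ge3$ and $k\ge0$, the
coefficients of $\eps^k$ in $\wN$, $K$ and $Z$ have norm at most
$CL\rho^{-k}$.
\item[(ii)] Let $I\ni0$ be a compact real interval, arbitrary for
\eqref{hub} and contained in $(-1,1)$ for \eqref{xyz}. There is $L_0$ such
that, for $L\ge L_0$, the operators $\wN$, $K$ and $Z$ extend analytically
along $I$ and are quasi-local, with constants independent of $L$ and of
$\eps\in I$.
\end{enumerate}
\end{theorem}

In particular, for \emph{every} $U\ne0$, a finite-time quasi-local unitary
evolution conjugates the Hubbard chain to a quasi-local Hamiltonian which
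conserves the number of doubly occupied sites. This is an operator identity,
valid at all fillings and all energies.

Both parts are cases of general statements. Part (i) holds for every
integrable family with a classical limit, with no arithmetic condition on
the eigenvalues of $N$. Part (ii) holds whenever the $R$-matrix is unitary
and periodic on the real axis. The common mechanism is the formula
\[
\wN=\frac1{2\pi i}\oint T^{-1}\,dT ,
\]
in which $T$ is the transfer matrix and the integral is taken along a loop
of spectral parameters, or a linear combination of such loops. No energy
denominator appears in it.

\medskip

Section~\ref{sect2} contains the estimates on $T^{-1}dT$, the construction
of the loops, and the general results, Theorems~\ref{conv} and~\ref{unit}.
In Section~\ref{sect3} we deduce Theorem~\ref{main}, and we show in
Theorem~\ref{diff} that the hypotheses of Theorem~\ref{conv} are automatic
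for $R$-matrices of difference form. Section~\ref{sect4} discusses the
infinite chain and the limits of the results. The commutator estimates are
gathered in the appendix.

\medskip

In classical mechanics, the principle that integrability forces the
convergence of a normalization is due to Ito \cite{Ito} and, for arbitrary
resonances, to Zung \cite{Zung}. We borrow from Zung the plan of producing a
torus action out of periods and then averaging over it. For quantum lattice
systems, volume-uniform block diagonalizations have mostly been studied for
the lowest band, see \cite{BDL,FP}. On the integrable side, Ilievski,
Medenjak and Prosen \cite{IMP} constructed charges of the Heisenberg chain
from logarithmic derivatives of transfer matrices, and showed that they are
quasi-local in the weaker Hilbert--Schmidt sense. The string--charge duality
of \cite{IQDB} expresses thermodynamic densities of Bethe strings through
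such charges, and thereby suggests that a period should count strings. Our
estimates are in operator norm and do not use the Bethe ansatz. One of them
relies on a submultiplicativity argument familiar from the theory of
forgetful channels \cite{KW}. The other relies on the boost operator of
Tetel'man \cite{Tet}, which was extended to the Hubbard model in
\cite{LZMG}.

\section{Transfer matrices and their periods}\label{sect2}

We need a norm suited to complex values of $\eps$. Let $e_\alpha$,
$\alpha\in(\Z/d\Z)^2$, be the clock and shift basis of the $d\times d$
matrices: the $e_\alpha$ are unitary, $e_0=1$, and $e_\alpha e_\beta$ equals
$e_{\alpha+\beta}$ up to a phase. Their tensor products $e_w$ form a basis
of the operators on the ring. Let $\ell(w)$ be the least number of sites of
an arc containing the support of $w$, with $\ell(0)=0$. For
$A=\sum a_we_w$ and $\ka\ge0$, set
\[
|A|_\ka:=\sum_w|a_w|\,e^{\ka\ell(w)},\qquad \|A\|_\ka:=|A|_\ka/L .
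\]
The norm $|\cdot|_0$ is submultiplicative and dominates the operator norm.
Constants never depend on $L$.

\subsection{Gates}

A \emph{gate} is an invertible operator $G$ on $\C^d\otimes\C^d$. With $\Pi$
the flip of the two factors and $0$ an auxiliary site, its transfer matrix
is
\[
T(G):=\tr_0\big(\Pi_{0L}G_{0L}\cdots\Pi_{01}G_{01}\big).
\]
This is a polynomial in $G$, and $T(1)=\Theta$. When $T(G)$ is invertible we
write
\[
\Omega_G(F):=T(G)^{-1}\,\frac{d}{ds}T(G+sF)\Big|_{s=0}.
\]
Let $S:=G_{L-1,L}\cdots G_{23}G_{12}$, and define a linear map $B_G$ on
two-site operators by
\[
B_G(X\otimes Y):=(S^{-1}X_LS)\,Y_1 .
\]

\begin{proposition}\label{formula}
If $B_G(G)$ is invertible, then so is $T(G)$, and
\begin{equation}\label{omega}
\Omega_G(F)=\sum_{j=1}^L\Theta^j\,B_G(G)^{-1}B_G(F)\,\Theta^{-j}.
\end{equation}
\end{proposition}

\begin{proof}
Replace the factor $G_{01}$ in $T(G)$ by $F_{01}=X_0Y_1$ and move all flips
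to the left. The result is
$\tr_0(\Pi_{0L}\cdots\Pi_{01}X_0)\,SY_1=\Theta X_LSY_1=\Theta SB_G(F)$. By
linearity this holds for every $F$; in particular $T(G)=\Theta SB_G(G)$.
By cyclicity of the trace, conjugation by $\Theta$ fixes $T(G)$ and permutes
cyclically the $L$ terms of its derivative. This gives \eqref{omega}.
\end{proof}

We say that $H(\eps)$ is an \emph{integrable family} if there is a
holomorphic germ of gates $G(u,\eps)$ at $0\in\C^2$ such that, for all
$L\ge3$,
\begin{equation}\label{integ}
G(0,\eps)=1,\qquad \partial_uG(0,\eps)=ih(\eps),\qquad
\big[T(G(u,\eps)),T(G(v,\eps))\big]=0 .
\end{equation}
Since $\Omega_1(h)=H$, these transfer matrices also commute with $H(\eps)$.
The usual source of such families is an \emph{$R$-matrix}, by which we mean
a family of gates $R(u,v)$ with $R(u,u)=1$ and
\begin{equation}\label{ybe}
R_{12}(v,w)R_{23}(u,w)R_{12}(u,v)=R_{23}(u,v)R_{12}(u,w)R_{23}(v,w).
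\end{equation}
Indeed, \eqref{ybe} implies that the $T(R(u,0))$ commute with one another
\cite[Ch.~9]{Bax}.

A \emph{classical algebra} is a unital commutative algebra $\cA$ of
diagonalizable two-site operators such that $[\cA_{12},\cA_{23}]=0$. The
diagonal matrices and the algebra $\C[n]$ are examples. We write
$\cA^\times$ for its invertible elements. An integrable family \emph{has a
classical limit} if all the $G(u,0)$ belong to one classical algebra.

\subsection{Locality of the logarithmic derivative}

By \eqref{omega}, the point is to show that $S^{-1}X_LS$ remains localized
near site $L$. We do this in two situations.

\begin{proposition}\label{near}
Let $\cA$ be a classical algebra. For $D\in\cA^\times$ and $F\in\cA$,
\begin{equation}\label{class}
\Omega_D(F)=\sum_j(D^{-1}F)_{j,j+1}.
\end{equation}
For each $\ka\ge0$, every compact subset of $\cA^\times$ has a neighbourhood
in the set of all gates on which, for all $L\ge3$, $T(G)$ is invertible and
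$\|\Omega_G(F)\|_\ka\le C\|F\|$.
\end{proposition}

\begin{proof}
For $G=D$ the factors of $S$ commute, so
$B_D(F)=D_{L-1,L}^{-1}F_{L,1}D_{L-1,L}$. This equals $F_{L,1}$ if
$F\in\cA$, which proves \eqref{class}.

Let $m(w)$ be the least $m\ge0$ such that $w$ is supported in
$\{L-m+1,\dots,L\}\cup\{1\}$, and put $|A|^*:=\sum|a_w|e^{\ka m(w)}$. This
is an algebra norm, and $|A|_\ka\le e^\ka|A|^*$.

Define one-site operators $\Phi_{\alpha\beta}$ by
$G^{-1}(1\otimes e_\alpha)G=\sum_\beta e_\beta\otimes\Phi_{\alpha\beta}$.
For $\alpha,\beta\ne0$, let $\Phi^{[0]}_{\alpha\beta}:=\delta_{\alpha\beta}$
and
\[
\Phi^{[m+1]}_{\alpha\beta}:=\sum_{\gamma\ne0}
\Phi_{\gamma\beta}\otimes\Phi^{[m]}_{\alpha\gamma},\qquad
\eta_m(G):=\max_{\alpha\ne0}\sum_{\beta\ne0}|\Phi^{[m]}_{\alpha\beta}|_0 .
\]
Then $\eta_{m+m'}\le\eta_m\eta_{m'}$. Conjugating by one gate at a time, we
get for $\alpha\neq0$
\begin{equation}\label{tail}
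S^{-1}(e_\alpha)_LS=\sum_{m=0}^{L-2}\sum_{\beta\ne0}
\Phi_{\beta0}\otimes\Phi^{[m]}_{\alpha\beta}
+\sum_{\beta\ne0}e_\beta\otimes\Phi^{[L-1]}_{\alpha\beta},
\end{equation}
where the term of index $m$ acts on the last $m+1$ sites.

For $D\in\cA^\times$, the operator
$D_{12}^{-1}D_{23}^{-1}(e_\alpha)_3D_{23}D_{12}
=D_{23}^{-1}(e_\alpha)_3D_{23}$ acts trivially on site $1$. This means that
$\eta_2(D)=0$. If $G$ is so close to $D$ that $e^{2\ka}\eta_2(G)\le1/2$,
the terms of \eqref{tail} with $m\ge2$, together with the last sum, have
total norm $|\cdot|^*$ at most $C\eta_2(G)$. The terms with $m=0,1$ are
continuous in $G$ and independent of $L$. Hence
$|B_G(F)-B_D(F)|^*\to0$ as $G\to D$, uniformly in $L$ and in $\|F\|\le1$.

Since $B_D(D)=D_{L,1}$, a Neumann series inverts $B_G(G)$ for $G$ near $D$,
with a uniform bound in $|\cdot|^*$. We conclude by \eqref{omega} and
compactness.
\end{proof}

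The second estimate involves no small parameter.

\begin{proposition}\label{boost}
Let $R(u,v)$, $u,v\in\R$, be a smooth unitary $R$-matrix with
$\|\partial_vR\|\le J$ on $[0,2\pi]^2$. There are $L_0,C,c>0$, depending only
on $d$ and $J$, with the following property. If $L\ge L_0$ and $G=R(u,0)$
with $u\in[0,2\pi]$, then $T(G)$ is invertible and $\Omega_G(F)$ is
quasi-local with constants $C\|F\|$ and $c$.
\end{proposition}

\begin{proof}
Fix $u$ and let $G=R(u,v)$, where $v$ moves from $u$ to $0$. Dots denote
derivatives in $v$. At $v=u$ we have $S=1$.

\smallskip
$\bullet$ \emph{A Heisenberg equation.}
Let $k:=\partial_wR(v,w)|_{w=v}$. Differentiating \eqref{ybe} in $w$ at
$w=v$ gives
\begin{equation}\label{suth}
k_{12}G_{23}G_{12}+\dot G_{23}G_{12}=G_{23}\dot G_{12}+G_{23}G_{12}k_{23}.
\end{equation}
Let $S_j$ be the product $S$ with $G_{j,j+1}$ replaced by $\dot G_{j,j+1}$.
By \eqref{suth}, $S_{j+1}-S_j=Sk_{j+1,j+2}-k_{j,j+1}S$ for $1\le j\le L-2$.
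Therefore
\[
\dot S=(L-1)S_1+\sum_{j=1}^{L-2}(L-1-j)(S_{j+1}-S_j)=SM-\hat MS,
\]
where
\[
M:=(L-1)(G^{-1}\dot G)_{12}+\sum_{j=2}^{L-1}(L-j)\,k_{j,j+1},\qquad
\hat M:=\sum_{j=1}^{L-2}(L-1-j)\,k_{j,j+1}.
\]
The operator $\hat M$ does not act on site $L$. Consequently
$X(v):=S^{-1}X_LS$ satisfies
\begin{equation}\label{heis}
\dot X=[X,M],\qquad X(u)=X_L .
\end{equation}
We have $M=\sum_{j=1}^{L-1}b_j$, where $b_j$ is anti-Hermitian, acts on the
sites $L-j$ and $L-j+1$, and has norm at most $jJ$.

\smallskip
$\bullet$ \emph{Short times.}
Let $\mathfrak B_j$ be the algebra of the last $j$ sites (the full algebra
if $j\ge L$). Evolve an operator $O\in\mathfrak B_m$, $m\geq1$, by the
equation in \eqref{heis}, starting from any value of $v$. Let $f_j(s)$ be
its distance to $\mathfrak B_j$ after a time $s$. The evolution generated by
$M-b_j$ is isometric and preserves $\mathfrak B_j$, and $b_j$ commutes with
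$\mathfrak B_{j-1}$. Duhamel's formula thus gives
\[
f_j(s)\le2jJ\int_0^sf_{j-1}(s')\,ds'\quad(j>m),\qquad f_m\le\|O\| .
\]
Hence, for $s\le1/(16J)$,
\begin{equation}\label{double}
f_{2m}(s)\le\binom{2m}{m}(2Js)^m\|O\|\le2^{-m}\|O\| .
\end{equation}

\smallskip
$\bullet$ \emph{Iteration.}
Divide $[0,u]$ into $p:=\lceil32\pi J\rceil$ equal steps. A best
approximation of $X(v)$ in $\mathfrak B_m$ has norm at most $2\|X\|$. By
\eqref{double}, the distance of $X(v)$ to $\mathfrak B_{2m}$ after a step
exceeds its distance to $\mathfrak B_m$ before that step by at most
$2^{1-m}\|X\|$. Since $X(u)\in\mathfrak B_1$, we obtain
\begin{equation}\label{decay}
\operatorname{dist}\big(X(0),\mathfrak B_{2^pm}\big)\le4\cdot2^{-m}\|X\|
\qquad(m\ge1).
\end{equation}

\smallskip
$\bullet$ \emph{Conclusion.}
Take now $v=0$. By \eqref{decay}, $B_G(F)$ is within $Ce^{-cm}\|F\|$ of an
operator supported on $\{L-m+1,\dots,L\}\cup\{1\}$. Moreover $X(0)$ commutes
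with the operators of site $1$ up to $O(e^{-cL})$, so that
\[
B_G(F)B_G(F')=B_G(FF')+O\big(e^{-cL}\|F\|\|F'\|\big).
\]
As $B_G(1)=1$, the operator $B_G(G)$ is invertible for large $L$, and
$B_G(G)^{-1}B_G(F)=B_G(G^{-1}F)+O(e^{-cL}\|F\|)$. It remains to apply
\eqref{omega}.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{conv}
Let $H(\eps)$ be an integrable family with a classical limit. For each
$\ka\ge0$ there are $C,\rho>0$ such that, for all $L\ge3$, the projections
$P_E$ and the operators \eqref{kato} extend holomorphically to
$|\eps|<\rho$ and satisfy there
\[
\|\wN\|_\ka+\|K\|_\ka+\|Z\|_\ka\le C .
\]
\end{theorem}

\begin{theorem}\label{unit}
Let $I\ni0$ be a compact interval, and let $R(u,v;\eps)$ be a family of
unitary $R$-matrices, real analytic on $\R^2\times I$. Suppose that
$G(u,\eps):=R(u,0;\eps)$ is $2\pi$-periodic in $u$, that
$\partial_uG(0,\eps)=ih(\eps)$, and that $G(u,0)=e^{iun}$ with
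$[n_{12},n_{23}]=0$. Then, for $L$ large enough, $\wN$, $K$ and $Z$ extend
analytically along $I$ and are quasi-local, with constants independent of
$L$ and $\eps$.
\end{theorem}

Two lemmas are needed. The first identifies periods of $\Omega$ with the
objects of perturbation theory, for a fixed $L$. The second provides the
loops in the situation of Theorem~\ref{conv}, where only a germ is given.

\begin{lemma}\label{period}
Let $\Gamma_a(t,\eps)$, $1\le a\le r$, be loops of gates, smooth in
$t\in\R/\Z$ and analytic in $\eps$, where $\eps$ ranges over a disc or an
interval containing $0$. Suppose that, for each $\eps$, the matrices
$T(\Gamma_a(t,\eps))$ are invertible and commute with one another and with
$H(\eps)$. Put
\[
\wN_a(\eps):=\frac1{2\pi i}\int_0^1\Omega_{\Gamma_a}(\partial_t\Gamma_a)\,dt,
\qquad
\varrho(\theta):=\exp\Big(2\pi i\sum_a\theta_a\wN_a\Big).
\]
Suppose that $N=\sum c_a\wN_a(0)$, with $c_1,\dots,c_r\in\C$ linearly
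independent over $\Q$. Then the $P_E$ extend analytically to the whole range
of $\eps$, and
\begin{equation}\label{NK}
\wN=\sum_ac_a\wN_a,\qquad
K=2\pi i\sum_a\int_{[0,1]^r}\int_0^1
\theta_a\,\varrho(s\theta)\,\wN_a'\,\varrho(s\theta)^{-1}\,ds\,d\theta .
\end{equation}
\end{lemma}

\begin{lemma}\label{loops}
Let $H(\eps)$ be an integrable family with a classical limit in the algebra
$\cA$. There are loops of gates $\Gamma_a(t,\eps)$, $1\le a\le r$, smooth in
$t$ and holomorphic in a disc $|\eps|<\rho_0$, such that:
\begin{enumerate}
\item[(i)] for all $L\geq3$ and all $\eps$, the $T(\Gamma_a(t,\eps))$ commute
with one another and with $H(\eps)$;
\item[(ii)] the loops $g_a:=\Gamma_a(\cdot,0)$ lie in $\cA^\times$;
\item[(iii)] $n=\sum c_an_a$, where
$n_a:=\frac1{2\pi i}\oint g_a^{-1}dg_a$ and the $c_a$ are linearly
independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{period}]
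The $\wN_a$ commute with one another and with $H$. By commutativity,
\[
T(\Gamma_a(1,\eps))=T(\Gamma_a(0,\eps))\exp(2\pi i\wN_a),
\]
whence $\exp(2\pi i\wN_a)=1$. Thus the $\wN_a$ are diagonalizable with
integer eigenvalues. Their joint spectral projections
\[
Q_m(\eps)=\int_{[0,1]^r}e^{-2\pi i\,m\cdot\theta}\varrho(\theta)\,d\theta,
\qquad m\in\Z^r,
\]
are analytic in $\eps$. As $m\mapsto c\cdot m$ is injective, the nonzero
$Q_m(0)$ are exactly the projections $P_{c\cdot m}(0)$.

For $\eps$ near $0$, $Q_m$ commutes with $H$ and hence with $P_E$. So
$Q_mP_E$ is a continuous family of projections. Its rank is constant, and it
therefore vanishes unless $E=c\cdot m$. This proves $Q_m=P_{c\cdot m}$ near
$0$, which gives the extension and the first formula. Finally
$K=\sum_mQ_m'Q_m=\int\varrho'(\theta)\varrho(\theta)^{-1}d\theta$, and
Duhamel's formula for $\varrho'$ gives the second one.
\end{proof}

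\begin{proof}[Proof of Lemma~\ref{loops}]
Let $\cO=\C\{\eps\}$ be the ring of convergent power series and $\kk$ its
field of fractions.

\smallskip
$\bullet$ \emph{Specializations.}
Call a matrix $\Gamma$ over $\kk$ a specialization of $G$ if every
polynomial over $\kk$ which vanishes at $G(u,\eps)$ also vanishes at
$\Gamma$. Expand the entries of $[T(X),T(G(v,\eps))]$ in powers of $v$. The
coefficients are polynomials in $X$ over $\cO$, and they vanish at
$X=G(u,\eps)$ by \eqref{integ}. Hence $[T(\Gamma),T(G(v,\eps))]=0$ for each
specialization $\Gamma$. Applying the definition to the entries of
$[T(\Gamma),T(X)]$, we see that the transfer matrices of any two
specializations commute. In the same way they commute with $H(\eps)$. To
obtain (i), it is thus enough to build loops of specializations.

\smallskip
$\bullet$ \emph{An algebraic family of specializations.}
We use the implicit function argument which underlies approximation theorems
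such as \cite{Gre}. The entries of $G(u,\eps)$ generate a field over $\kk$.
Choose among them a transcendence basis $x=(x_1,\dots,x_q)$, and choose a
linear combination $y$ of the entries which generates this field over
$\kk(x)$. Let $p\in\cO[X,Y]$ be the minimal polynomial of $y$, with its
denominators cleared. We can write
\[
G=A(x,y)/b(x),
\]
where $A$ is a matrix of polynomials over $\cO$, and $b\in\cO[X]$ is a
nonzero multiple of the leading coefficient of $p$. Euclidean division by
$p$ shows that $A(\hat x,\hat y)/b(\hat x)$ is a specialization of $G$
whenever $(\hat x,\hat y)\in\cO^{q+1}$ satisfies $p(\hat x,\hat y)=0$ and
$b(\hat x)\ne0$.

The series $\partial_Yp(x,y)$ and $b(x)$ are nonzero elements of
$\C\{u,\eps\}$. Let $\nu_1,\nu_2$ be their orders in $\eps$, and put
$\nu:=2\nu_1+\nu_2$. Let $\xi(u)$ be the list of the coefficients of
$\eps^0,\dots,\eps^\nu$ in $x$ and $y$. The polynomials over $\C$ which
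vanish on the germ $\xi(u)$ form a prime ideal, and so define an irreducible
affine variety $\cY$. A point $\xi\in\cY$ is the list of coefficients of
polynomials $x_\xi(\eps),y_\xi(\eps)$ of degree at most $\nu$. By the
definition of $\cY$,
\begin{align*}
p(x_\xi,y_\xi)&=p_0(\xi)\,\eps^{\nu+1}+\cdots,&
\partial_Yp(x_\xi,y_\xi)&=p_1(\xi)\,\eps^{\nu_1}+\cdots,\\
b(x_\xi)&=b_1(\xi)\,\eps^{\nu_2}+\cdots,&
A(x_\xi,y_\xi)&=A_1(\xi)\,\eps^{\nu_2}+\cdots,
\end{align*}
where the dots are terms of higher order and $p_0,p_1,b_1,A_1$ are
polynomial functions on $\cY$. We have
$A_1(\xi(u))=b_1(\xi(u))\,G(u,0)$. It follows that $A_1$ takes its values in
$\cA$, and that $p_1b_1\det A_1$ is not identically zero. Let $\cY^\circ$ be
the set of smooth points of $\cY$ where this product does not vanish. It is
a connected manifold, and it contains $\xi(u)$ for all small $u\ne0$.

Substituting $\hat y=y_\xi+\eps^{\nu_1+\nu_2+1}z$, we find
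\[
\eps^{-\nu-1}p(x_\xi,\hat y)=p_0(\xi)+p_1(\xi)z+O(\eps).
\]
The implicit function theorem gives a zero $z(\xi,\eps)$, holomorphic near
$\cY^\circ\times\{0\}$. Then $\Gamma(\xi,\eps):=A(x_\xi,\hat y)/b(x_\xi)$ is
a specialization of $G$ for each $\xi\in\cY^\circ$. It is holomorphic near
$\cY^\circ\times\{0\}$, and
\[
\Gamma(\xi,0)=g(\xi):=A_1(\xi)/b_1(\xi)\in\cA^\times,\qquad
g(\xi(u))=G(u,0).
\]
By compactness, any finite collection of smooth loops in $\cY^\circ$ yields
loops satisfying (i) and (ii).

\smallskip
$\bullet$ \emph{Winding numbers.}
Identify the algebra $\cA$ with $\C^l$, and write $g=(g^1,\dots,g^l)$. The
integrals $\frac1{2\pi i}\oint g^{-1}dg$ along loops of $\cY^\circ$ form a
subgroup $\Lambda$ of $\Z^l$. Let $m\in\Z^l$ be orthogonal to $\Lambda$. The
nowhere vanishing regular function $\chi:=\prod_j(g^j)^{m_j}$ then has
winding number zero along every loop. If it were not constant, it would be
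nonconstant on some irreducible algebraic curve in $\cY^\circ$. It would
have a zero on the smooth projective model of this curve, and a small circle
around that zero would give a nonzero winding number. So $\chi$ is constant.
Differentiating $\chi(\xi(u))$ at $u=0$ gives $m\cdot n=0$.

Thus $n$ belongs to the complex span of $\Lambda$. Write
$n=\sum_{a=1}^rc_an_a$ with $n_a\in\Lambda$ and $r$ minimal. An integer
relation $\sum q_ac_a=0$ with $q_r\neq0$ would give the shorter expression
$n=\sum_{a<r}(c_a/q_r)(q_rn_a-q_an_r)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Take the loops of Lemma~\ref{loops} and put $N_a:=\sum_j(n_a)_{j,j+1}$.
Choose $\mu\ge0$ such that $|D|_0|D^{-1}|_0\le e^\mu$ for all
$D=\exp(2\pi i\sum\theta_an_a)$ with $\theta\in[0,1]^r$. Set
$\ka_*:=\ka+2\mu+2$.

By Proposition~\ref{near}, there is a disc independent of $L$ on which the
$T(\Gamma_a(t,\eps))$ are invertible and $\|\wN_a\|_{\ka_*}\le C$. By
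\eqref{class}, $\wN_a(0)=N_a$. Lemma~\ref{period} therefore applies, and
gives the holomorphic extensions and the bound on $\wN$. On a smaller disc,
Cauchy's inequalities give
\[
\|\wN_a'\|_{\ka_*}\le C,\qquad\|\wN_a-N_a\|_{\ka_*}\le C|\eps| .
\]

To bound $K$, write $\varrho(s\theta)=\cD(s)V(s)$, where
$\cD(s):=\exp(2\pi is\sum\theta_aN_a)$. Then $V(0)=1$ and
\[
\frac{dV}{ds}=A(s)V,\qquad
A(s):=2\pi i\sum_a\theta_a\,\cD(s)^{-1}(\wN_a-N_a)\,\cD(s).
\]
By Lemma~\ref{commuting}, $\|A(s)\|_{\ka+\mu+2}\le C|\eps|$, which is at
most $1/4$ after a further reduction of the disc. Lemmas~\ref{commuting}
and~\ref{dyson} then yield
\[
\|\varrho(s\theta)\wN_a'\varrho(s\theta)^{-1}\|_\ka
\le C\|V\wN_a'V^{-1}\|_{\ka+\mu}\le2C\|\wN_a'\|_{\ka+\mu+1}.
\]
By \eqref{NK}, $\|K\|_\ka$ is bounded on a disc independent of $L$.

Finally, apply this with $\ka+2$ in place of $\ka$, and reduce the disc so
that $|\eps|\sup\|K\|_{\ka+2}\le1/4$. Lemma~\ref{dyson}, applied to
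$V(s)=W(s\eps)$, gives $\|Z\|_\ka\le2\|H\|_{\ka+1}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit}]
Let $T=T(G(u,\eps))$. By Proposition~\ref{boost}, for large $L$ this matrix
is invertible, and both $X:=T^{-1}\partial_uT$ and
$Y:=T^{-1}\partial_\eps T$ are quasi-local, uniformly in $u$, $\eps$ and
$L$. By \eqref{class}, $X=iN$ at $\eps=0$. Lemma~\ref{period} thus applies
with $r=1$, $c_1=1$ and $\Gamma_1(t,\eps)=G(2\pi t,\eps)$. Using
$\partial_\eps X=\partial_uY+[X,Y]$ and the periodicity of $Y$, we get
\[
\wN=\frac1{2\pi i}\int_0^{2\pi}X\,du,\qquad
\wN'=\frac1{2\pi i}\int_0^{2\pi}[X,Y]\,du .
\]
So $\wN$ and $\wN'$ are uniformly quasi-local.

Since $G$ is unitary, $H$ is Hermitian. Hence $\wN$ is Hermitian and $K$ is
anti-Hermitian for small real $\eps$, and then on all of $I$ by analyticity.
The Lieb--Robinson bound, in the form recalled in Section~\ref{LR}, can now
be used twice. Applied to $\varrho$ in \eqref{NK}, it shows that $K$ is
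uniformly quasi-local. Applied to $W$, it shows the same for $Z$.
\end{proof}

\section{Proof of Theorem~\ref{main} and other chains}\label{sect3}

The definition of an integrable family asks for joint analyticity in
$(u,\eps)$, and the classical limit is a condition on $G(u,0)$ rather than
on $h(0)$. For $R$-matrices which depend only on $u-v$, both follow from
the other assumptions.

\begin{theorem}\label{diff}
Let $h(\eps)$ be holomorphic near $0$, with $n=h(0)$ diagonalizable and
$[n_{12},n_{23}]=0$. Suppose that, for each term of a sequence of nonzero
numbers $\eps_k\to0$, there is a holomorphic germ of $R$-matrix $R(u-v)$
with $\partial_uR(0)=ih(\eps_k)$. Then $H(\eps)$ is an integrable family
with a classical limit, and the conclusion of Theorem~\ref{conv} holds.
\end{theorem}

\begin{proof}
Multiplying $R$ by a scalar function $1+O(u^2)$, we may assume that
$F:=\partial_uR$ satisfies $\tr(R^{-1}F)=i\tr h$. Equation~\eqref{suth}
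becomes
\begin{equation}\label{ode}
(R^{-1}F)_{23}-(FR^{-1})_{12}
=i\big(R_{12}h_{23}R_{12}^{-1}-R_{23}^{-1}h_{12}R_{23}\big).
\end{equation}
Together with the trace condition, this is a linear system for $F$. It is
injective at $R=1$, because $F_{23}=F_{12}$ forces $F$ to be scalar. A
holomorphic left inverse turns it into a differential equation
$\partial_uR=\Xi(R,h)$, with $\Xi$ holomorphic near $(1,n)$.

Let $G(u,\eps)$ be the solution for $h=h(\eps)$ with $G(0,\eps)=1$. It is
holomorphic near $0\in\C^2$. For large $k$ it coincides at $\eps=\eps_k$
with the given $R$-matrix. Hence $G(u-v,\eps)$ satisfies \eqref{ybe}, and
$\partial_uG(0,\eps)=ih(\eps)$, identically in $\eps$. Finally $e^{iun}$ is
a normalized $R$-matrix for $h=n$, so $G(u,0)=e^{iun}$ lies in the classical
algebra $\C[n]$.
\end{proof}

Theorem~\ref{main} comes from the next two lemmas.

\begin{lemma}\label{lemhub}
The Hubbard chain \eqref{hub} satisfies the hypotheses of
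Theorem~\ref{unit} on every compact interval $I\ni0$.
\end{lemma}

\begin{proof}
Put $r(\lambda):=r^\sigma(\lambda)r^\tau(\lambda)$, where
\[
r^\sigma(\lambda):=\tfrac12(1+\sigma_1^z\sigma_2^z)\cos\lambda
+\tfrac12(1-\sigma_1^z\sigma_2^z)+t^\sigma\sin\lambda .
\]
Shastry's matrix \cite{Sha} is attached to two points $(\lambda,a)$ and
$(\mu,b)$ of the curve $\sin2\lambda=\eps\sinh2a$. It reads
\begin{equation}\label{shastry}
\cos(\lambda+\mu)\cosh(a-b)\,r(\lambda-\mu)
+\cos(\lambda-\mu)\sinh(a-b)\,r(\lambda+\mu)\,\zeta_1 ,
\end{equation}
and it satisfies \eqref{ybe} by \cite{SW}; see also \cite[Ch.~12]{EFGKK}.
For real $u,v,\eps$, take
\[
(\lambda,a)=(ix,iu),\quad(\mu,b)=(iy,iv),\qquad
\sinh2x=\eps\sin2u,\quad\sinh2y=\eps\sin2v,
\]
with $x,y$ real. We have $r(ix)=\cosh^2x\;V(x)$, where
\[
V(x):=\exp\big(i\arctan(\sinh x)\,(t^\sigma+t^\tau)\big)
\]
is unitary. So \eqref{shastry} is a positive multiple of
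\[
R(u,v;\eps):=\frac{\alpha\,V(x-y)+i\beta\,V(x+y)\,\zeta_1}
{\sqrt{\alpha^2+\beta^2}},
\]
where $\alpha:=\cosh(x-y)\cos(u-v)$ and $\beta:=\cosh(x+y)\sin(u-v)$. Since
$\alpha^2+\beta^2\ge1$, this function is real analytic on $\R^3$. It is
$2\pi$-periodic in $u$, and it equals $1$ at $u=v$.

The operator $\zeta_1$ anticommutes with $t^\sigma+t^\tau$. Hence
$V(x-y)^{-1}V(x+y)\zeta_1$ is a Hermitian involution, and $R$ is unitary.
Finally $R(u,0;0)=e^{iu\zeta_1}$ and
$\partial_uR(0,0;\eps)=i\zeta_1+i\eps(t^\sigma+t^\tau)$.
\end{proof}

\begin{lemma}\label{lemxyz}
The XYZ chain \eqref{xyz} satisfies the hypotheses of Theorem~\ref{unit} on
every compact interval $I\subset(-1,1)$ containing $0$.
\end{lemma}

\begin{proof}
For couplings $(j_x,j_y,j_z)$ in a nonempty open set, Baxter's eight-vertex
solution \cite[Ch.~10]{Bax} provides an $R$-matrix of difference form for
$h=\sum j_a\sigma^a_1\sigma^a_2$. It is a linear combination of $1$ and the
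$\sigma_1^a\sigma_2^a$. After a scalar normalization we can therefore write
it, for $s$ near $0$, as
\[
R(s)=\exp\Big(i\sum_a\theta_a(s)\,\sigma_1^a\sigma_2^a\Big),\qquad
\theta_a(0)=0 .
\]
Let $\{a,b,c\}=\{x,y,z\}$. The part of $R\,\sigma_2^aR^{-1}$ which acts
trivially on the first site is $\cos2\theta_b\cos2\theta_c\;\sigma^a_2$.
Thus the coefficient of $\sigma_2^a\sigma_3^a$ in \eqref{ode} gives
\begin{equation}\label{top}
\frac{d\theta_a}{ds}=j_a\cos2\theta_b\cos2\theta_c .
\end{equation}
The solution of \eqref{top} exists for all real $s$ and all real couplings,
and is analytic in these variables. By analytic continuation it always
defines a unitary $R$-matrix.

Take $(j_x,j_y,j_z)=(\eps J_x,\eps J_y,1)$ with $|\eps|<1$. Comparing
derivatives, we get $\sin2\theta_a=j_a\sin2\theta_z$. Hence $\theta_x$ and
$\theta_y$ stay in a compact subinterval of $(-\pi/4,\pi/4)$ and are
periodic functions of $\theta_z$. By \eqref{top}, $d\theta_z/ds$ is then
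bounded below by a positive constant. So $s\mapsto\theta_z$ has an inverse
$s(u,\eps)$, analytic on $\R\times(-1,1)$, with $\partial_us(0,\eps)=1$ and
$s(u,0)=u$. The family $R\big(s(u,\eps)-s(v,\eps)\big)$ has all the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (ii) follows from the two lemmas and Theorem~\ref{unit}. In both models
the germ of $R(u,0;\eps)$ at the origin satisfies \eqref{integ} and is
diagonal at $\eps=0$. Part (i) therefore follows from Theorem~\ref{conv} and
Cauchy's inequalities.
\end{proof}

\section{Extensions}\label{sect4}

Theorem~\ref{conv} can be read as a statement on the infinite chain, because
each Taylor coefficient has a finite-range density which does not depend on
$L$ for large $L$. Indeed, sums of translates of such densities form a Lie
algebra. Each of its elements is a finite sum of eigenvectors of
$[N,\cdot\,]$ belonging to the same algebra, since conjugation by $e^{isN}$
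enlarges a support by at most one site on each side. Now
$A:=W^{-1}KW=\sum A_k\eps^k$ satisfies $P_E(0)AP_E(0)=0$ and $W'=WA$. The
coefficient of $\eps^{k+1}$ in $Z$ is $[N,A_k]/(k+1)$ plus a Lie polynomial
in $A_0,\dots,A_{k-1}$ and the coefficients of $H$. The condition $[Z,N]=0$
thus determines the $A_k$ recursively inside this Lie algebra, and with them
the coefficients of $Z$, $K$ and $\wN$. Theorem~\ref{conv} says that the
resulting series of interactions converge, with exponential decay at any
prescribed rate if $\eps$ is small enough.

The Jordan--Wigner transformation turns \eqref{hub} into the fermionic
Hubbard chain, with the usual parity-dependent sign on one bond. All our
operators commute with both particle numbers, so their densities can be
chosen to do so too. On such densities the transformation preserves
intervals of support, and Theorem~\ref{main} carries over to the fermionic
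form.

The projections $P_E$ and the charge $\wN$ are the same in every
normalization scheme. The operators $W$ and $Z$, on the other hand, can be
changed by any formal transformation commuting with $N$. We have proved
convergence for Kato's choice. We make no claim about the series obtained by
writing $W$ as a single exponential, or about the particular iteration of
\cite{ADHH}. We also leave open the optimal radius in
Theorem~\ref{main}(i), and the case of families, not of difference form, for
which $h(0)$ is classical but $G(u,0)$ is not.

\appendix
\section{Conjugation estimates}

\subsection{Complex generators}

\begin{lemma}\label{commuting}
Let $D$ be a gate with $[D_{12},D_{23}]=0$ and $|D|_0|D^{-1}|_0\le e^\mu$,
and let $\cD=\prod_jD_{j,j+1}$. Then
$|\cD O\cD^{-1}|_\ka\le e^{2\ka+\mu}|O|_{\ka+\mu}$ for every operator $O$.
\end{lemma}

\begin{proof}
It is enough to take $O=e_w$ with $\ell(w)=\ell\ge1$. All the factors of
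$\cD$ cancel, except at most $\ell+1$ which meet an arc of $\ell$ sites
containing the support of $w$. The result is supported on an arc of at most
$\ell+2$ sites, and its norm $|\cdot|_0$ is at most $e^{\mu(\ell+1)}$.
\end{proof}

\begin{lemma}\label{dyson}
Let $A(s)$, $0\le s\le1$, be continuous, commute with $\Theta$, and satisfy
$\|A(s)\|_{\ka+2}\le1/4$. Let $dV/ds=AV$ and $V(0)=1$. Then
$|V^{\pm1}OV^{\mp1}|_\ka\le2|O|_{\ka+1}$ for every operator $O$.
\end{lemma}

\begin{proof}
The commutator $[e_w,e_{w'}]$ vanishes unless the supports meet, and in that
case $\ell(w+w')\le\ell(w)+\ell(w')$. By translation invariance, for each
site $j$ and each $\ka'\geq0$,
\[
\sum_{w:\,j\in\supp w}|a_w|e^{\ka'\ell(w)}
=\frac1L\sum_w|\supp w|\,|a_w|e^{\ka'\ell(w)}\le\|A\|_{\ka'+1}.
\]
Summing over $j\in\supp w'$ and using
$\ell\le e^{\delta\ell}/(e\delta)$, we get
\[
|[A,O]|_{\ka'}\le\frac2{e\delta}\,\|A\|_{\ka'+1}\,|O|_{\ka'+\delta}.
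\]
Apply this $k$ times with $\delta=1/k$. The $k$-th term of the Dyson series
of $V^{\pm1}OV^{\mp1}$ is then bounded by
$\frac1{k!}\big(\frac k{2e}\big)^k|O|_{\ka+1}\le2^{-k}|O|_{\ka+1}$.
\end{proof}

\subsection{Anti-Hermitian generators}\label{LR}

By telescoping, the density of a quasi-local operator is a sum of terms
supported on arcs around site $1$, whose norms decrease exponentially with
the length of the arc. It follows at once that the commutator of two
quasi-local operators is quasi-local.

Let $A(s)$ be continuous, anti-Hermitian and uniformly quasi-local on a
compact interval containing $0$, and let $dV/ds=AV$, $V(0)=1$. The
Lieb--Robinson bound for time-dependent interactions
\cite[Theorem~3.1]{NSY} states that, for operators $O,O'$ with disjoint
supports,
\[
\|[V^{\pm1}OV^{\mp1},O']\|\le
C\,|\supp O|\,\|O\|\,\|O'\|\,e^{-c\operatorname{dist}(\supp O,\supp O')}.
\]
Here $C,c>0$ depend only on the constants of $A$ and on the length of the
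interval. Average over all unitaries $O'$ supported at distance greater than
$m$ from $\supp O$. This shows that $V^{\pm1}OV^{\mp1}$ is within
$C|\supp O|\,\|O\|e^{-cm}$ of an operator supported at distance at most $m$
from $\supp O$. As $V$ commutes with $\Theta$, conjugation by $V^{\pm1}$
preserves quasi-locality, with constants independent of $L$.

\end{document}
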